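\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CDF}{C_{\mathrm{DF}}}

\begin{document}

\title{Parity-Check Forwarding for Multiple-Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper derives an achievable rate for the general discrete memoryless relay network. All transmitted and auxiliary sequences are tied together by one public system of linear parity checks, and each relay uses the checks to decode its own future inputs. The strategy needs neither a message tree nor an ordering of the relays, and its rate is a single-letter minimum over subspaces. This rate contains the parity forwarding rate of Razaghi and Yu, the distributed decode-and-forward rate, and the rate of noisy network coding with partial decoding. With $K$ relays it can exceed the best of the three by a factor of $K-1$. No decode-and-forward strategy can gain more than a factor of $K+1$. The new rate is also shown to be the capacity of a class of nested semideterministic networks with any number of relays.
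\end{abstract}

\section{Introduction}

In a multiple-relay network, a source (node $0$) sends a message to a destination (node $K+1$) with the help of relays $1,\ldots,K$. The alphabets are finite, and the channel is memoryless with law $p(y_1,\ldots,y_{K+1}|x_0,\ldots,x_K)$. The input of a relay may depend on its strictly earlier outputs. We write $X=(X_0,\ldots,X_K)$, $Y=Y_{K+1}$ and $X_k^l=(X_k,\ldots,X_l)$. For a set $G$ of relays, $X_G=(X_k:k\in G)$, and $G^c$ is the set of the other relays. The capacity $C$ obeys the cut-set bound \cite{elgamal_kim}
\begin{equation}\label{eq:cutset}
C\le \max_{p(x)}\min_G I(X;Y_G,Y|X_G).
\end{equation}

The decode-and-forward (DF) strategy of Cover and El Gamal \cite{cover_elgamal} has been extended to this setting along two lines. The first uses superposition coding. In the multihop protocol of Xie and Kumar \cite{xie_kumar}, every participating relay decodes the whole message. In the parity forwarding protocol of Razaghi and Yu \cite[Theorem~3]{razaghi_yu}, relays decode and send bin indices that are organized in a tree. That protocol is confined to superposition broadcasting and to linearly ordered relays, and its authors leave the removal of both restrictions open. Other superposition schemes appear in \cite{ghabeli_aref,ghabeli_parallel,tang_vu}.

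The second line uses multicoding at the source. Distributed DF, due to Lim, Kim and Kim \cite{ddf}, applies to any topology. Lee and Chung \cite{lee_chung} combined it with noisy network coding \cite{nnc}. Their bound, abbreviated NNC-PDF, is the most general explicit single-letter bound that we know for this model. These schemes pay for all dependence between the relay inputs, even when the relays have decoded the same message. Thus neither line contains the other.

This paper shows that both lines are special cases of one strategy, which is strictly better than either. The strategy, called \emph{parity-check forwarding}, publishes random linear checks on the sequences in the network. A single check may serve several relays, even if no two of them decode a common message. The results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} gives the achievable rate. It contains the rates of parity forwarding, distributed DF and NNC-PDF (Theorems~\ref{thm:pf} and~\ref{thm:lc}).
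\item On an explicit network it is the capacity and is $K-1$ times the best of these rates (Theorem~\ref{thm:gap}). For DF strategies this gain is optimal up to replacing $K-1$ by $K+1$ (Theorem~\ref{thm:ceiling}).
\item It is the capacity of nested networks (Theorem~\ref{thm:nested}). This extends the two-relay capacity result \cite[Theorem~6]{razaghi_yu} to any $K$ and removes one of its hypotheses.
\end{itemize}
We also give a multi-letter formula for the best rate of any DF code (Theorem~\ref{thm:df}). We do not prove that the single-letter rate attains it on every network.

Several ideas are borrowed. Drawing i.i.d.\ sequences and then conditioning on public bin indices is the method of Yassaee, Aref and Gohari \cite{osrb}. The use of one matrix at several terminals goes back to K\"orner and Marton \cite{korner_marton}, and underlies \cite{nazer_gastpar,hong_caire,padakandla}. Lim et al.\ \cite{lim_feng} classify the errors of linear codes by subspaces. Avestimehr, Diggavi and Tse \cite{adt} use submodularity to handle cuts that vary in time. What is new here is a causal multihop code built from these tools, together with its rate formula.

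Section~\ref{sec:df} describes DF in terms of public checks, and Section~\ref{sec:three} explains with three relays why checks should be shared. Section~\ref{sec:multi} constructs the general protocol and derives its rate. Section~\ref{sec:examples} contains the comparisons and the capacity results. Standard facts on typicality are used as in \cite{elgamal_kim}.

\section{DF Relaying: A Parity-Check Approach}\label{sec:df}

\subsection{Relaying as Prediction}

The DF schemes above have one feature in common: what a relay sends is determined by the message and not by the noise.

\begin{definition}[DF Capacity]
A sequence of codes is of DF type if each message has a nominal codeword at every node $0,\ldots,K$, the source sends its nominal codeword, and the probability that some relay departs from its nominal codeword tends to zero. The supremum of the rates achieved by such sequences is $\CDF$.
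\end{definition}

If every relay output is a function of $X$, then every code is of DF type, so $\CDF=C$.

Take any joint law of inputs $X(1),\ldots,X(N)$, and apply them to the channel without regard to the outputs. Put
\[
\Gamma=\sum_{k=1}^K\sum_{t=1}^N H\big(X_k(t)\,\big|\,X_k(<t),Y_k(<t)\big).
\]
This is the amount of public information that the relays need in order to predict their own inputs. Publishing it costs at most $\Gamma$ in rate.

\begin{theorem}[Best DF Rate]\label{thm:df}
For every network,
\[
\CDF=\sup_{N,\;p(x(1),\ldots,x(N))}\frac1N\Big[I\big(X(\le N);Y(\le N)\big)-\Gamma\Big].
\]
\end{theorem}
\begin{proof}
Write $I$ for the mutual information. Draw $n$ independent copies of the inputs, and let block $t$ carry the $t$th letters of all copies. By the Slepian--Wolf theorem, there are bin indices of the relays' input blocks, of total rate $\Gamma+\delta$, with which every relay recovers its next input block from its past with probability tending to one. Let $F$ collect these indices.

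Draw $F$, reveal it, and draw the codewords independently from the law of the inputs given $F$. The transmitted codeword has the original i.i.d.\ law, so the relays follow it with high probability. Also with high probability, $p(F)\ge2^{-n(\Gamma+2\delta)}$. In that case any other codeword is jointly typical with the received sequence with probability at most $2^{n(\Gamma+2\delta)}2^{-n(I-\delta)}$. This proves achievability.

Conversely, feed the nominal codewords of a length-$N$ code to the channel. This experiment coincides with the operation of the code until the first departure. Hence the relay maps predict the inputs, and the decoder finds the message, with probability tending to one. Fano's inequality gives $\Gamma=o(N)$ and $I\ge NR-o(N)$.
\end{proof}

\subsection{The Single-Relay Channel}

With one relay, the formula gives nothing beyond partial DF \cite[Theorem~7]{cover_elgamal}. Any gain must therefore come from the interaction of several relays.

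\begin{theorem}\label{thm:single}
For $K=1$,
\[
\CDF=\max_{p(u,x_0,x_1)}\min\big\{I(X;Y),\ I(U;Y_1|X_1)+I(X_0;Y|U,X_1)\big\}.
\]
\end{theorem}
\begin{proof}
The partial DF code is of DF type. For the converse, let boldface denote length-$N$ sequences. We have
\begin{align*}
I(\mb X;\mb Y)&\le H(\mb X_1)+H(\mb Y|\mb X_1)-\textstyle\sum_tH(Y(t)|X(t)),\\
\Gamma&\ge H(\mb X_1)+H(\mb Y_1|\mb X_1)-\textstyle\sum_tH(Y_1(t)|X_1(t)).
\end{align*}
With $U_t=(\mb X_1,Y_1(<t),Y(>t))$, the Csisz\'ar sum identity gives
\[
H(\mb Y|\mb X_1)-H(\mb Y_1|\mb X_1)=\textstyle\sum_t\big[H(Y(t)|U_t)-H(Y_1(t)|U_t)\big].
\]
Hence $I(\mb X;\mb Y)-\Gamma\le\sum_t[I(U_t;Y_1(t)|X_1(t))+I(X(t);Y(t)|U_t)]$. Also $I(\mb X;\mb Y)\le\sum_tI(X(t);Y(t))$. Absorb a uniform time index into $U$ and apply Theorem~\ref{thm:df}.
\end{proof}

\section{Shared Checks in a Three-Relay Network}\label{sec:three}

Suppose that three relays receive binary sequences with $\mb Y_1+\mb Y_2+\mb Y_3=0$. Suppose also that their inputs are useful to the destination only if $\mb X_1+\mb X_2+\mb X_3=0$.

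If each relay uses its own random map, the second constraint fails for most messages. The source can restore it only by discarding messages, as in distributed DF or the diamond network of \cite{kang_liu}. If all relays use the same matrix, $\mb X_k=\mb M\mb Y_k$, the constraint holds for every message.

Now read $\mb X_k-\mb M\mb Y_k=0$ as a parity check. It holds on the two-dimensional space spanned by the three pairs $(Y_k,X_k)$. Each relay uses one dimension, and the source pays for two dimensions instead of three. No two relays need to share a message. This is why the general protocol keeps track of subspaces of linear forms instead of sets of messages.

\section{Multirelay Parity-Check Forwarding}\label{sec:multi}

A protocol has three main components:
\begin{itemize}
\item a random vector, divided into levels, which the source knows;
\item a family of checks on this vector; and
\item a list of decoders at each relay.
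\end{itemize}
The levels specify timing only, and a relay may act at several levels. Relays may also compress their observations, so that compress-and-forward is included.

\subsection{Mathematical Formulation}

Fix a field $\F$ of size $q$ and a random vector $W=(W^{(0)},\ldots,W^{(L)})$, where each level $W^{(\ell)}$ is a vector over $\F$. Let $E_\ell$ be the space of linear forms in $W^{(\ell)}$, and let $E=\bigoplus_\ell E_\ell$. A \emph{subspace} of $E$ always means one of the form $T=\bigoplus_\ell T_\ell$ with $T_\ell\subseteq E_\ell$. We write $T_{>\ell}$ and $T_{\ge\ell}$ for its parts at the indicated levels, and $W_T$ for the values of the forms in $T$. Any finite random variable can be written in coordinates of its own, and is then identified with their span.

\begin{definition}[Checks]
A check consists of a rate $r\ge0$ and a linear space $P\subseteq E_{\ell_1}\times\cdots\times E_{\ell_h}$ of tuples of forms, where levels may repeat. Let $P[T]$ be the space of those tuples whose entries all lie in $T$. For a finite family of checks, put
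\[
\rho(T)=\sum_{(P,r)}r\dim P[T].
\]
A check is ordinary, with support $V$, if $P$ is spanned by one nonzero tuple whose entries span $V$. It contributes $r$ to $\rho(T)$ if $V\subseteq T$, and nothing otherwise.
\end{definition}

An ordinary check acts as a random bin index of $W_V$. In general, $P[T\cap T']=P[T]\cap P[T']$ and $P[T+T']\supseteq P[T]+P[T']$. Hence $\rho$ is nondecreasing and
\begin{equation}\label{eq:super}
\rho(T)+\rho(T')\le\rho(T+T')+\rho(T\cap T').
\end{equation}

\begin{definition}[Protocol]
In addition to $p(w)$ and the checks, a protocol specifies the following.
\begin{enumerate}
\item Relay $k$ has a finite list of decoders $(B,s)$, where $B$ is a subspace and $1\le s\le L+1$. Summing over this list, put $D_k=\sum B$ and $A_k=\sum B_{\ge s}$.
\item The inputs are $X_0=x_0(W)$ and $X_k=x_k(W_{A_k},Q_k)$. Here $W,Q_1,\ldots,Q_K$ are independent finite random variables.
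\item Relay $k$ has a test channel $p(\hat y_k|w_{D_k},q_k,y_k)$ with a finite output alphabet.
\end{enumerate}
The protocol is admissible if, for every decoder $(B,s)$ of every relay $k$ and every subspace $T\subseteq B$,
\begin{equation}\label{eq:adm}
\sum_{\ell<s}H(W_{B_\ell}|W_{T_\ell},W_{B_{>\ell}},Q_k,Y_k)+\sum_{\ell\ge s}H(W_{B_\ell}|W_{T_\ell},W_{B_{>\ell}})\le\rho(B)-\rho(T).
\end{equation}
\end{definition}

Relay $k$ will learn $W_{D_k}$ eventually, and $W_{A_k}$ in time to transmit it. Put $Q=(Q_1,\ldots,Q_K)$ and $D_G=\sum_{k\in G}D_k$. For any variable $Z$ jointly distributed with $W$, define
\[
\Phi(Z)=\min_T\{H(W_T,Z)-\rho(T)\}.
\]
Let $\Phi_0\le0$ be its value for constant $Z$, and put
\[
\sigma(T)=H(W_T)-\rho(T)-\Phi_0\ge0.
\]
The quantity $\sigma(T)$ takes the place of the rate of a set of decoded messages.

Adding an ordinary check of rate $\epsilon$ on every nonzero subspace makes \eqref{eq:adm} strict for $T\ne B$, and changes $\sigma$ by $O(\epsilon)$. We therefore assume strict inequality in the derivation.

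\subsection{Encoding}

Consider $N>L$ blocks of $n$ channel uses, indexed modulo $N$. In the \emph{ideal experiment}, all variables of the protocol are i.i.d.\ over the $nN$ positions. We write $\mb W$ for the whole sequence and $\mb W(t)$ for block $t$. \emph{Generation} $b$ is
\[
\big(\mb W^{(0)}(b),\ \mb W^{(1)}(b+1),\ \ldots,\ \mb W^{(L)}(b+L)\big).
\]

For each check $(P,r)$ and each $b$, draw independent uniform matrices $\mb M_1,\ldots,\mb M_h$ over $\F$, with $\lfloor nr/\log q\rfloor$ rows and $n$ columns. The parity of a tuple $(a_1,\ldots,a_h)\in P$ is
\[
\sum_{i=1}^h\mb M_i\,a_i\big(\mb W^{(\ell_i)}(b+\ell_i)\big),
\]
where forms are applied position by position. The same matrices serve all tuples in $P$.

Let $\mb M$ collect all matrices and $S$ all parities. The public variable $F$ consists of $\mb M$, $S$, and the $L$ generations $N-L,\ldots,N-1$. The codewords of the source will be drawn from the law of $\mb W$ given $F$.

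\begin{lemma}\label{lem:collision}
Fix two values of the $B$-part of a generation. Let $T\subseteq B$ consist of the forms on which they agree in all $n$ positions. The probability that they have the same parities on all the spaces $P[B]$ is at most $c\,2^{-n(\rho(B)-\rho(T))}$, where $c$ does not depend on $n$.
\end{lemma}
\begin{proof}
Evaluating a tuple on the difference of the two values is a linear map $P[B]\to\F^{hn}$ with kernel $P[T]$. Each row of $[\mb M_1\cdots\mb M_h]$ annihilates its image with probability $q^{-(\dim P[B]-\dim P[T])}$. Multiply over rows and checks. The constant $c$ accounts for the rounding.
\end{proof}

\subsection{Decoding at the Relays}

A decoder $(B,s)$ of relay $k$ treats the generations $b=0,\ldots,N-L-1$ in order. It decodes the $B$-part of generation $b$ at the end of block $b+s-1$.

At that time it knows $W_{B_{>\ell}}$ in block $b+\ell$ for every $\ell$. Indeed, these sequences belong to generations $b-L,\ldots,b-1$, which are public or already decoded. It looks for the unique candidate with the correct parities on the spaces $P[B]$ such that, for each $\ell$, the level-$\ell$ part is jointly typical with
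\begin{itemize}
\item $(W_{B_{>\ell}},Q_k,Y_k)$ in block $b+\ell$, if $\ell<s$;
\item $W_{B_{>\ell}}$ in block $b+\ell$, if $\ell\ge s$.
\end{itemize}

In the ideal experiment, the true value passes this test with probability tending to one. Group the false candidates by the subspace $T\ne B$ on which they agree with it. The number of typical candidates in group $T$ is at most $2^{n(\lambda+\delta)}$, where $\lambda$ is the left side of \eqref{eq:adm} and $\delta$ is arbitrarily small. By Lemma~\ref{lem:collision} and the union bound, the error probability tends to zero for fixed $N$.

The levels $\ell\ge s$ of generation $b$ are sent after block $b+s-1$. So relay $k$ has its estimate of $W_{A_k}$ before each block, and can send $x_k(W_{A_k},Q_k)$ causally. After block $N-1$ it has an estimate of $W_{D_k}$ in all blocks. If $\mb W$ and the $\mb Q_k$ are i.i.d., the real network can be coupled with the ideal experiment so that the two coincide until the first decoding error. They therefore differ with probability $o(1)$.

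\subsection{Decoding at the Destination}

The next lemma finds how much randomness survives the publication of $F$.

\begin{lemma}\label{lem:entropy}
Let $Z$ be any tuple of variables of the protocol. In the ideal experiment, for fixed $N$,
\[
H(\mb Z|F)\ge nN\,[\Phi(Z)-\Phi_0]-nL\dim E\,\log q-o(n).
\]
\end{lemma}
\begin{proof}
List the sequences $\tilde{\mb w}$ that have parities $S$ and are jointly typical with $\mb Z$ in every block. The list contains $\mb W$ with probability tending to one.

Classify $\tilde{\mb w}$ by the family $(T^b)_b$, where $T^b$ is the subspace on which it agrees with $\mb W$ in generation $b$. In block $t$ the two then agree on $T(t)=\bigoplus_\ell T^{t-\ell}_\ell$, which leaves at most $2^{n(H(W|W_{T(t)},Z)+\delta)}$ typical values for that block. Different generations use independent matrices. By Lemma~\ref{lem:collision} with $B=E$, the expected size of the class is at most
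\[
c^N2^{\,n[N(H(W,Z)-\rho(E)+\delta)-\Psi]},\qquad
\Psi=\sum_tH(W_{T(t)},Z)-\sum_b\rho(T^b).
\]

We claim that $\Psi\ge N\Phi(Z)$. The map $T\mapsto H(W_T,Z)$ is submodular for sums and intersections. By \eqref{eq:super}, $\Psi$ is therefore submodular for componentwise sums and intersections of families. In particular, the sum of two minimizers is a minimizer. Moreover, $\Psi$ is invariant under the cyclic shift $b\mapsto b+1$. Thus the sum of all shifts of a minimizer is a minimizer, and it does not depend on $b$. This proves the claim.

The number of classes does not depend on $n$. By the list form of Fano's inequality and Jensen's inequality,
\[
H(\mb W|\mb Z,S,\mb M)\le nN[H(W,Z)-\rho(E)-\Phi(Z)]+o(n).
\]
The matrices are independent of $(\mb W,\mb Z)$, and $S$ is a function of $(\mb W,\mb M)$. Hence
\[
H(\mb Z,S|\mb M)\ge nN[\Phi(Z)+\rho(E)]-o(n).
\]

Next, for any $T$, the sequence $\mb W_T$ determines the parities on the spaces $P[T]$. By linearity, the remaining parities take at most $nN(\rho(E)-\rho(T))$ further bits. Minimizing over $T$ gives $H(S|\mb M)\le nN[\Phi_0+\rho(E)]$. Subtract this from the previous bound. Finally, revealing $L$ generations lowers the entropy by at most $nL\dim E\log q$.
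\end{proof}

We now use noisy network coding \cite[Theorem~1]{nnc} as an outer code. That theorem states that, on any network and for any law
$p(f)\prod_{k=0}^Kp(x_k|f)\prod_{k=1}^Kp(\tilde y_k|x_k,y_k,f)$,
\begin{equation}\label{eq:nnc}
C\ge\min_G\big\{I(X;\tilde Y_G,Y|X_G,F)-I(Y_{G^c};\tilde Y_{G^c}|X,\tilde Y_G,Y,F)\big\}.
\end{equation}

Regard the $N$ blocks as one use of a larger memoryless network. The source input is $\mb W$. The input of relay $k$ is $(F,\mb Q_k)$, and it runs its decoders within the $N$ blocks as described above. Apply \eqref{eq:nnc} with $F$ as the time-sharing variable, $\mb W\sim p(\mb w|F)$, and independent i.i.d.\ sequences $\mb Q_k$. Let $\tilde Y_k$ consist of the relay's estimate of $\mb W_{D_k}$ and the output $\hat{\mb Y}_k$ of its test channel, fed with that estimate.

Each term of \eqref{eq:nnc} is a difference of conditional entropies of variables with $O(n)$ bits. Conditioning on whether the coupling fails shows that each changes by $o(n)$ when we pass to the ideal experiment. There, the second term equals
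\[
nN\,I(Y_{G^c};\hat Y_{G^c}|W,Q,\hat Y_G,Y).
\]
With $Z=(W_{D_G},Q_G,\hat Y_G,Y)$, the first term equals
\[
H(\mb Z|F)-nN\big[H(Q_G)+H(\hat Y_G,Y|W,Q)\big].
\]
Since $Z$ contains $W_{D_G}$ and $\rho$ is nondecreasing, the minimum in $\Phi(Z)$ may be restricted to $T\supseteq D_G$. Apply Lemma~\ref{lem:entropy}, divide by $nN$, and let $n\to\infty$, then $N\to\infty$, then $\epsilon\to0$. This gives the first part of the main theorem.

\begin{theorem}[Achievable Rate of Parity-Check Forwarding]\label{thm:main}
For every discrete memoryless relay network and every admissible protocol, $C\ge R^*$, where
\begin{equation}\label{eq:rate}
R^*=\min_G\ \min_{T\supseteq D_G}\big\{\sigma(T)+I(W,Q;\hat Y_G,Y|W_T,Q_G)-I(Y_{G^c};\hat Y_{G^c}|W,Q,\hat Y_G,Y)\big\}.
\end{equation}
If all $Q_k$ and $\hat Y_k$ are constant, then
\begin{equation}\label{eq:dfrate}
R^*=\min_T\big\{\sigma(T)+I(X;Y|W_T)\big\}\le\CDF.
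\end{equation}
\end{theorem}
\begin{proof}
Only the inequality in \eqref{eq:dfrate} remains. Apply Theorem~\ref{thm:df} to the law of the $nN$ inputs given $F=f$ in the ideal experiment, and average over $f$. The decoders predict the relay inputs, so the average of $\Gamma$ is $o(n)$ by Fano's inequality. The average mutual information is $H(\mb Y|F)-nNH(Y|X)$. Now use Lemma~\ref{lem:entropy} with $Z=Y$ and take the same limits.
\end{proof}

Two observations shorten the applications. First, $\Phi_0\le0$, so the rate \eqref{eq:dfrate} is at least
\begin{equation}\label{eq:simple}
\min_T\{H(W_T,Y)-\rho(T)\}-H(Y|X).
\end{equation}
Second, the objective in \eqref{eq:rate} depends on $T$ only through $H(W_T,Q_G,\hat Y_G,Y)-\rho(T)$. Shrinking $T$ without changing $\rho(T)$ cannot raise this objective, and cannot lower the left side of \eqref{eq:adm}. So if all checks are ordinary and their supports are spanned by named variables, only subspaces spanned by such variables need to be examined.

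\section{Examples of Parity-Check Forwarding}\label{sec:examples}

The first two examples recover the earlier rates. The third gives a capacity theorem, and the fourth measures the gain. Unless they are specified, $Q_k$ and $\hat Y_k$ are constant.

\subsection{Achieving the Parity Forwarding Rate}\label{sec:pf}

We recall \cite[Theorem~3]{razaghi_yu}. Messages $m$ with rates $R_m$ form a tree, whose root has the source rate $R_0$. The \emph{order} of a message is the node that sends it, and it does not decrease from parent to child. List the messages by decreasing order, and by increasing index within one order. Message $m$ has a variable $X_m\sim p(x_m|x_{\mc C_m})$, where its known set $\mc C_m$ consists of earlier messages in this list. Each node's input is one of the variables of its order.

Node $k\ge1$ decodes a set $\mc D_k$ of messages of order less than $k$, none an ancestor of another. The destination decodes the root. Let $\mc K_k$ consist of $\mc D_k$ and its descendants; it contains all messages of order $k$. Let $\mc T_k$ be its members of order less than $k$. The rate constraints are
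\begin{equation}\label{eq:pf}
\sum_{m\in\mc D_k}R_m\le\sum_{m\in\mc I'}I(X_m;Y_k|X_{\mc C_m})+\sum_{m\in\mc J_{\mc I}}R_m
\qquad(\mc I\subseteq\mc T_k,\ 1\le k\le K+1).
\end{equation}
Here $\mc I'$ is $\mc T_k$ with $\mc I$ and its descendants removed, and $\mc J_{\mc I}$ consists of the members of $\mc I$ with no proper ancestor in $\mc I$.

A node can look up the codeword of $m$ only if it knows $\mc C_m$. We therefore assume, as the derivation in \cite{razaghi_yu} does implicitly, that $\mc C_m\subseteq\mc K_k$ for all $m\in\mc K_k$.

\begin{theorem}\label{thm:pf}
Every rate $R_0$ satisfying \eqref{eq:pf} is attained by \eqref{eq:dfrate} with ordinary checks.
\end{theorem}
\begin{proof}
Let the variables $U_m$ have entropies $R_m$, and be independent of each other and of the $X_m$. Place $U_m$ and $X_m$ at the level equal to the order of $m$. Put a check of rate $h_m=H(X_m|X_{\mc C_m})$ on $(U_m,X_m)$. If $m$ has parent $m'$, also put a check of rate $R_m$ on $(U_m,U_{m'})$. Relay $k$ has the decoder $(B,k)$, where $B$ is spanned by the $U_m$ and $X_m$ with $m\in\mc K_k$.

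For a set $\mc P$ of messages, let $r(\mc P)$ be the total rate of its members that have no parent in $\mc P$. If $T$ is spanned by $U_{\mc P}$ and $X_{\mc N}$, then
\[
\rho(T)=\sum_{m\in\mc P}R_m-r(\mc P)+\sum_{m\in\mc P\cap\mc N}h_m.
\]

Fix $k$ and $\mc P,\mc N\subseteq\mc K_k$. Put $i_m=I(X_m;Y_k|X_{\mc C_m})$ for $m\in\mc T_k$ and $i_m=0$ otherwise, so that $0\le i_m\le h_m$. Take $\mc I=\mc P\cap\mc T_k$ in \eqref{eq:pf}. No member of $\mc J_{\mc I}$ has its parent in $\mc P$, so
\[
r(\mc K_k)\le r(\mc P)+\sum_{m\in\mc K_k\setminus\mc P}i_m.
\]
Expand the left side of \eqref{eq:adm} by the chain rule along the list, keeping only $X_{\mc C_m}$ and, where present, $Y_k$ in the conditioning. It is at most
\[
\sum_{m\in\mc K_k\setminus\mc P}R_m+\sum_{m\in\mc K_k\setminus(\mc P\cap\mc N)}(h_m-i_m)\le\rho(B)-\rho(T),
\]
by the two preceding displays. So the protocol is admissible.

For $k=K+1$, the same calculation gives $H(W|W_T,Y)\le\rho(E)-\rho(T)$. Hence \eqref{eq:simple} is at least $H(W)-\rho(E)=R_0$.
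\end{proof}

\subsection{Achieving the Distributed DF and NNC-PDF Rates}

Fix a law $p(x_0,v,u)\prod_kp(x_k|v_k)p(\hat y_k|x_k,u_k,v_k,y_k)$, where $U=U_1^K$ and $V=V_1^K$. The NNC-PDF rate \cite[Theorem~1]{lee_chung} is the minimum over sets of relays $G\subseteq\Omega$ of
\begin{align*}
R_{\Omega,G}={}&I(X_0,V_{\Omega^c};U_\Omega,X_G,\hat Y_G,Y|V_\Omega)+I(X_{G^c},U_{\Omega^c};\hat Y_G,Y|X_0,X_G,V,U_\Omega)-\Delta_G\\
&-\sum_{k\in\Omega}\big[I(U_k;X,V,U_{\Omega_k}|V_k,X_k,Y_k)+I(V_k;V_{\Omega_k})\big],
\end{align*}
where $\Omega_k=\{l\in\Omega:l<k\}$ and $\Delta_G=I(Y_{G^c};\hat Y_{G^c}|X,U,V,\hat Y_G,Y)$. The law is subject in \cite{lee_chung} to a further constraint, which we do not need. The case $V_k=X_k$ with constant $\hat Y_k$ is the distributed DF rate \cite{ddf}.

Put $c_k=H(V_k)+H(U_k|V_k,X_k,Y_k)$. The sum over $\Omega$ equals $\sum_{k\in\Omega}c_k-H(U_\Omega|X_0,V)-H(V_\Omega)$. The first two terms add up to
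\[
H(U_\Omega|V_\Omega)-H(U_\Omega|X_0,V)+I(X,U,V;\hat Y_G,Y|U_\Omega,V_\Omega,X_G).
\]
Therefore
\begin{equation}\label{eq:lc}
R_{\Omega,G}=H(U_\Omega,V_\Omega)-\sum_{k\in\Omega}c_k+I(X,U,V;\hat Y_G,Y|U_\Omega,V_\Omega,X_G)-\Delta_G.
\end{equation}
Auxiliaries at the destination are also allowed in \cite{lee_chung}. Our destination has no input, so they would add to \eqref{eq:lc} at most the cost that they subtract, and we omit them.

\begin{theorem}\label{thm:lc}
For every such law, some admissible protocol with ordinary checks has $R^*\ge\min_{G\subseteq\Omega}R_{\Omega,G}$.
\end{theorem}
\begin{proof}
Place $X_0$ and $U$ at level $0$, and $V$ at level $1$. Realize $p(x_k|v_k)$ as $X_k=x_k(V_k,Q_k)$. Let $B_k$ be spanned by $(U_k,V_k)$. Give it a check of rate $c_k$, and give relay $k$ the decoder $(B_k,1)$. For $T\ne B_k$, the left side of \eqref{eq:adm} is at most $c_k$ and the right side equals $c_k$.

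Given $T\supseteq D_G$, let $\Omega=\{k:B_k\subseteq T\}\supseteq G$, and shrink $T$ to $\sum_{k\in\Omega}B_k$. Given $(V_k,X_k)$, the variable $Q_k$ is independent of all the others. So the objective in \eqref{eq:rate} is at least \eqref{eq:lc}.
\end{proof}

Theorems~\ref{thm:pf} and~\ref{thm:lc} use the same kind of checks. Theorem~\ref{thm:main} thus allows cooperation on common messages, parallel relaying and Marton coding in one protocol.

\subsection{Nested Semideterministic Networks}

Fix $0\le j\le K$ and a partial order $\preceq$ on the relays $j+1,\ldots,K$. Let $G_k=\{l:l\preceq k\}$. A set $G$ of these relays is \emph{closed} if it contains $G_k$ whenever it contains $k$. Consider networks with two properties:
\begin{enumerate}
\item[(i)] For $1\le k\le j$, the law $p(y_{k+1}^{K+1}|y_k,x)$ does not depend on $x_0^{k-1}$.
\item[(ii)] For $j<k\le K$, the output $Y_k$ is a function of $X$, and $Y_{G_k}$ is a function of $(Y_k,X_{G_k})$.
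\end{enumerate}
The network is \emph{nested} if the order is $K\prec K-1\prec\cdots\prec j+1$. A relay output may depend on all the inputs, and for $j=0$ the channel to the destination is arbitrary.

\begin{theorem}\label{thm:nested}
Under (ii), for every law $p(x_0^j|x_{j+1}^K)\prod_{k>j}p(x_k|x_{G_k\setminus\{k\}})$, the rate
\[
R=\min\Big\{\min_{1\le k\le j}I(X;Y_k|X_k^K),\ \min_{G\text{ closed}}I(X;Y_G,Y|X_G)\Big\}
\]
is attained by \eqref{eq:dfrate}. The capacity of a nested network is
\[
\max_{p(x)}\min\Big\{\min_{1\le k\le j}I(X;Y_k|X_k^K),\ \min_{j<k\le K}\big[H(Y_k|X_k^K)+I(X;Y|X_k^K,Y_k)\big],\ I(X;Y)\Big\}.
\]
\end{theorem}
\begin{proof}
Place $X_k$ at level $\min\{k,j+1\}$, and place the functions $Y_{j+1},\ldots,Y_K$ of $X$ at level $0$. For $k>j$, let $B_k$ be spanned by $(X_{G_k},Y_{G_k})$, and give it an ordinary check of rate $H(X_k|X_{G_k\setminus\{k\}})$. Give $E$ an ordinary check of rate $H(X|X_{j+1}^K)-R$. This rate is nonnegative, as the closed set $\{j+1,\ldots,K\}$ shows.

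Then $\rho(E)=H(X)-R$. For $T\ne E$, the set $G=\{k>j:B_k\subseteq T\}$ is closed, and $\rho(T)=H(X_G)$ by the factorization.

Relay $k>j$ uses the decoder $(B_k,j+1)$. Its level-$0$ term vanishes by (ii). So the left side of \eqref{eq:adm} is at most $H(X_{G_k}|X_G)=\rho(B_k)-\rho(T)$.

Relay $k\le j$ uses the decoder $(E,k)$. For $T\ne E$, the left side of \eqref{eq:adm} is at most
\[
H(X_0^{k-1}|X_k^K,Y_k)+H(X_k^K|X_G)=H(X)-I(X;Y_k|X_k^K)-H(X_G)\le\rho(E)-\rho(T).
\]

In \eqref{eq:simple}, the choice $T=E$ gives $R$. Any other $T$ gives at least
\[
H(Y_G,Y|X_G)-H(Y|X)=I(X;Y_G,Y|X_G)\ge R.
\]
This proves achievability.

In a nested network every $p(x)$ has the required form. By (i) and (ii), the terms of the stated formula are the terms of \eqref{eq:cutset} for the sets $\{k,\ldots,K\}$, $1\le k\le K+1$. The converse follows.
\end{proof}

The case $j=K$ is the degraded network of \cite{xie_kumar}. The case $K=1$, $j=0$ is the semideterministic channel of \cite{elgamal_aref}, and feed-forward extensions of that channel are treated in \cite{ghabeli_aref}. For $K=2$ and $j=1$ we obtain \cite[Theorem~6]{razaghi_yu}, without its hypothesis that $Y_2$ does not depend on $X_0$. With $j=0$ and no two relays comparable, the rate $R$ contains the product-distribution rate of \cite{adt} for deterministic networks.

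\subsection{Parallel Relays with a Coherent Second Hop}

This example develops Section~\ref{sec:three}. Let $1\le\kappa<K\le q$, let $a$ be a positive integer, and take logarithms to base $q$. Fix a Reed--Solomon code of length $K$ and dimension $\kappa$ over $\F$. Any $\kappa$ coordinates determine a codeword.

The source sends $X_0\in\F^K$, and relay $k$ receives the $k$th coordinate. Relay $k$ sends a column $X_k\in\F^a$. Let $\tilde X$ be the array $(X_1,\ldots,X_K)$ if all its rows are codewords, and the zero array otherwise. The destination receives $\tilde X$ with probability $1/a$, and an erasure otherwise.

\begin{theorem}\label{thm:gap}
This network has capacity $\kappa$, which is attained by \eqref{eq:dfrate}. With a constant $c_K$ that depends only on $K$:
\begin{enumerate}
\item[(a)] every parity forwarding rate of \cite{razaghi_yu} is at most $1$;
\item[(b)] the distributed DF and NNC-PDF rates are at most $c_K/a$;
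\item[(c)] every admissible protocol with only ordinary checks has $R^*\le K/(K-\kappa)+c_K/a$.
\end{enumerate}
\end{theorem}
\begin{proof}
For any $Z$ such that $Z-X-Y$ is a Markov chain, $I(X;Y|Z)=H(\tilde X|Z)/a$. In particular, $C\le\kappa$.

For achievability, let $Z_0,\ldots,Z_a$ be independent and uniform on $\F^\kappa$. Place $Z_0$ at level $0$ and the others at level $1$. Let $e_k$ be the form that gives coordinate $k$ of a codeword from its information vector. The source sends the codeword of $Z_0$, and $X_k=(e_k(Z_1),\ldots,e_k(Z_a))$. Use one check, of rate $a$, with
\[
P=\{(e(Z_0),e(Z_1),\ldots,e(Z_a)):e\text{ a linear form on }\F^\kappa\}.
\]
Relay $k$ has the decoder $(B,1)$, where $B$ is spanned by the entries of the tuple for $e_k$. For $T\ne B$, the left side of \eqref{eq:adm} is at most $a$ and the right side equals $a$.

Now let $T$ be any subspace, with $\dim P[T]=d$. Shrink it to the span of the entries of $P[T]$. Then $H(W_T)-\rho(T)=d(a+1)-ad=d$ and $I(X;Y|W_T)=\kappa-d$. Hence $R^*\ge\kappa$.

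\emph{(a)} Two rules of \cite{razaghi_yu} are used. Every relay message is in the known set of every message of order $0$. Also, if $\mc D_k$ contains a message of order $0$, then $\mc K_k$ contains all messages of order $0$ with a smaller index.

Choose the relay $k$ whose decoding set contains the order-$0$ message of largest index. By induction on $l$, the set $\mc K_k$ contains $\mc D_l$ for every relay $l$. Hence it contains all relay messages. Use \eqref{eq:pf} at the destination with $\mc I=\mc D_k$. All mutual informations vanish, because they are conditioned on all relay inputs. Then use \eqref{eq:pf} at relay $k$ with $\mc I$ empty. This gives
\[
R_0\le\sum_{m\in\mc D_k}R_m\le\sum_{m\in\mc T_k}I(X_m;Y_k|X_{\mc C_m})\le H(Y_k)\le1.
\]
The third inequality is the chain rule, since $X_m$ is independent of its predecessors given $X_{\mc C_m}$.

\emph{(b)} For any random variables,
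\begin{equation}\label{eq:common}
H(Z|U)\le H(Z|V,U)+H(Z|V',U)+I(V;V'|U),
\end{equation}
because $I(Z;V|U)\le I(V';V|U)+H(Z|V',U)$.

Let $\tau=\sum_kH(V_k)-H(V_1^K)$. Since $H(Y_k)\le1$, we have $c_k\ge H(U_k,V_k)-1$. Taking all relays as $\Omega$ in \eqref{eq:lc} gives $R_{\Omega,\emptyset}\le K-\tau+\kappa$. So a positive rate requires $\tau\le2K$.

The mutual information between $X_k$ and the other relay inputs is at most $\tau$. Column $k$ of $\tilde X$ takes at most two values given $X_k$. The same holds given the other relay inputs, because $\kappa<K$. By \eqref{eq:common}, this column has entropy at most $2+2K$. Thus $R_{\emptyset,\emptyset}\le H(\tilde X)/a\le K(2K+2)/a$.

\emph{(c)} Add ordinary checks of rate zero so that every nonzero subspace is a support. Let $T^k$ be the largest minimizer of the submodular function $H(W_T,Y_k)-\rho(T)$. Comparing it with a minimizer of $H(W_T)-\rho(T)$ gives $\sigma(T^k)\le H(Y_k)\le1$.

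Let $(B,s)$ be a decoder of relay $k$, and let $T=T^k$. In this network $Q_k$ is independent of $(W,Y_k)$. By the chain rule, \eqref{eq:adm} and \eqref{eq:super},
\[
H(W_B|W_T,Y_k)\le H(W_B|W_{T\cap B},Y_k)\le\rho(B)-\rho(T\cap B)\le\rho(T+B)-\rho(T).
\]
So $T+B$ is also a minimizer, and $B\subseteq T^k$. Hence $X_k$ is a function of $(W_{T^k},Q_k)$.

Consider the ground set consisting of the checks and the symbols $Q_1,\ldots,Q_K$. Assign the rate $H(Q_k)$ to $Q_k$. For a subset $J$, let $V_J$ collect the variables of its supports and its $Q_k$. Let $r(J)$ be its total rate, and put
\[
g(J)=H(V_J)-r(J)-\Phi_0.
\]
This function is submodular. The $Q_k$ do not affect it, and $g(J)\ge\sigma(T)\ge0$ when $T$ is the span of the supports in $J$. Let $J_k$ consist of $Q_k$ and the checks supported in $T^k$. Then $g(J_k)=\sigma(T^k)\le1$, and $V_{J_k}$ determines $X_k$.

Let $J^{(i)}$ be the set of elements that lie in at least $i$ of the sets $J_k$. Repeatedly replacing two sets by their union and intersection gives
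\[
\sum_{i=1}^Kg(J^{(i)})\le\sum_{k=1}^Kg(J_k)\le K.
\]
Put $d=K-\kappa+1$. Then some $i$ with $2\le i\le d$ has $g(J^{(i)})\le K/(K-\kappa)$. This set contains $J^{(d)}$, and it contains no $Q_k$.

Define $\eta(J)=H(\tilde X|V_J)+g(J)$. We have
\[
I(V_J;V_{J'}|V_{J\cap J'})=g(J)+g(J')-g(J\cup J')-g(J\cap J').
\]
So \eqref{eq:common} implies $\eta(J\cap J')\le\eta(J)+\eta(J')$. If $J$ is a union of $\kappa$ of the sets $J_k$, then $\tilde X$ takes at most two values given $V_J$, so $\eta(J)\le1+\kappa$. The intersection of all such unions is $J^{(d)}$. Therefore $H(\tilde X|V_{J^{(d)}})\le2^KK$.

Finally, in \eqref{eq:rate} take $G=\emptyset$ and let $T$ be the span of the supports in $J^{(i)}$. This gives
\[
R^*\le\sigma(T)+\frac{H(\tilde X|W_T)}{a}\le\frac K{K-\kappa}+\frac{2^KK}{a}.\qedhere
\]
\end{proof}

With $\kappa=K-1$ and $a\ge c_K$, the new rate is at least $K-1$ times each of the earlier rates. The mixed strategies of \cite{wu_xie,hou_kramer} are also limited to rate $1$ here. Either some relay decodes the whole message from an output of entropy at most $1$, or they reduce to noisy network coding.

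With $K$ even and $\kappa=K/2$, the gain over all protocols with ordinary checks tends to at least $K/4$ as $a\to\infty$. So merging parity forwarding with NNC-PDF through ordinary checks does not suffice, and shared checks are needed.

A simple greedy argument shows that little room is left. Let $R_{\mathrm{MH}}$ be the best multihop rate over all choices and orders of the participating relays, when the other relays send prearranged sequences. This is parity forwarding in which the idle relays carry messages of rate zero.

\begin{theorem}\label{thm:ceiling}
For every network, $\CDF\le(K+1)R_{\mathrm{MH}}$. If the outputs are conditionally independent given $X$, then also $C\le(K+1)R_{\mathrm{MH}}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:df}, $\CDF$ depends only on the marginal channels $p(y_k|x)$, as does $R_{\mathrm{MH}}$. So it suffices to prove the second statement. Take a maximizing law in \eqref{eq:cutset}. By conditional independence, for every $G$,
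\[
C\le\sum_{k\in G\cup\{K+1\}}I(X;Y_k|X_G).
\]
Start with $G$ equal to the set of all relays. Choose a node $k$ whose term is at least $C/(K+1)$. If it is a relay, make it the next decoder, delete it from $G$, and repeat. Stop when the destination is chosen. The chosen terms are the constraints of the multihop protocol \cite{xie_kumar}, with the inputs of the relays left in $G$ as a time-sharing variable.
\end{proof}

\section{Conclusions}

Parity-check forwarding replaces the message tree by a system of linear checks, and replaces sets of decoded messages by subspaces. This removes the restrictions of parity forwarding to superposition broadcasting and to ordered relays. The resulting rate contains the distributed DF and NNC-PDF rates and gives the capacity of nested networks. Its largest gain over these earlier rates is at least $K-1$, and without compression it is at most $K+1$.

The strongest statement that one could ask for is that \eqref{eq:dfrate}, optimized over protocols, equals $\CDF$ on every network. We have proved this for one relay, for nested networks, and for the networks of Theorem~\ref{thm:gap}. In general we have shown only that it is within a factor of $K+1$, and the exact formula of Theorem~\ref{thm:df} is multi-letter. A single-letter answer would have to handle a general broadcast hop, for which Marton's bound is now known to be suboptimal \cite{huang_liu}. Finally, only the destination uses the compressed observations in our protocol, so we do not claim to contain the rates of \cite{wu_xie,hou_kramer}, in which relays use them too.

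\end{document}
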